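\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[colorlinks,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\be}{\bm{e}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{A Short Proof of the Area Theorems for\\ Quantum Error Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mandal, G\"okduman, and Pfister recently proved that the (generalized) extrinsic information transfer function of any stabilizer code, on the quantum erasure channel or the depolarizing channel, takes values in $[0,1]$ and integrates to the code rate.
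We give a shorter proof that treats both channels at once.
The entropy of a Pauli error is the sum of three coset entropies, which belong to the syndrome, the logical class, and the stabilizer.
One conditioning step shows that no coset entropy decreases when independent noise is added.
Hence none of the three can grow faster than their sum, and the theorem follows.
We also reprove the folding relations and rate converses for both channels.
Coset entropy is additive along chains of codes, so folding reduces to a statement about one bit, which we prove by expanding a square.
No complementary channel or quantum entropy inequality is needed.
\end{abstract}

\section{Introduction}

In classical coding theory, extrinsic information transfer (EXIT) functions~\cite{tenBrink} and generalized EXIT (GEXIT) functions describe how quickly a decoder's uncertainty grows with the noise.
Area theorems state that these functions integrate to the code rate~\cite{Ashikhmin,Measson}.
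Mandal, G\"okduman, and Pfister~\cite{MGP} carried this theory over to stabilizer codes, where the relevant uncertainty is the entropy of the logical correction class given the syndrome.
Their main result is a pair of area theorems, for the quantum erasure channel and for the depolarizing channel~\cite[Theorems~13 and~15]{MGP}.
For an $[[n,k]]$ code, the correction-class entropy rises monotonically from $0$ to $2k$, and it never rises faster than the entropy of the noise.
The area is determined by the two endpoint values, so the substance of the result is this two-sided slope bound.

The proof in~\cite{MGP} first converts syndrome decoding into a classical transmission problem, by introducing a random codeword and matching two posterior distributions.
It then changes the channel on one qubit at a time while conditioning on the other outputs.
For erasures it computes a partial derivative.
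For depolarizing noise it uses data processing for the lower bound and a separate chain of mutual-information estimates for the upper bound.

Our purpose is to show that the upper bound is a consequence of the lower bound.
If $\cS$ is the stabilizer and $V$ is the space of Pauli errors, then the chain $\{0\}\subseteq\cS\subseteq\cS^\perp\subseteq V$ splits the noise entropy into three terms of the same form, and the correction-class entropy is the middle one.
Monotonicity takes one line and applies to all three terms.
Their increments are therefore nonnegative and add up to the increment of the noise entropy, which is the slope bound.
This proves both area theorems in full, with no auxiliary codeword, no analysis of individual qubits, and no separate estimate for the upper bound.

The area theorems are combined in~\cite{MGP} with folding relations to obtain rate converses.
There, the erasure relation comes from a dimension count, and the depolarizing relation comes from a Stinespring dilation and the data-processing inequality for coherent information.
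We obtain both from one uncertainty relation for coset entropy, which we prove from first principles by refining the chain until each step carries one bit.
The only information theory we assume is the chain rule, the fact that conditioning does not increase entropy, and, for the converses, Fano's inequality.

Section~\ref{sec:coset} proves the slope bound for an arbitrary nested pair of codes.
Section~\ref{sec:area} reviews related work and deduces the area theorems.
Section~\ref{sec:converse}, which is not needed for them, treats the folding relations and converses.

\section{Coset Entropy of the Noise}\label{sec:coset}

All random variables take finitely many values, and entropies are in bits.
Let $\be$ be a random vector in a finite vector space $V$ over $\bbF_2$, and let $T$ be a random variable that represents side information.
For a subspace $C\subseteq V$, we regard the coset $\be+C$ as a random element of $V/C$.
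If $C_2\subseteq C_1$, then $\be+C_2$ determines $\be+C_1$, and we define the coset entropy
\begin{align}\label{eq:def}
H_{C_1/C_2}(\be\mid T)
\coloneqq H(\be+C_2\mid \be+C_1,T)
=H(\be+C_2\mid T)-H(\be+C_1\mid T).
\end{align}
We omit $T$ when it is constant.
The last expression telescopes along any chain of subspaces. In particular,
\begin{align}\label{eq:three}
H(\be\mid T)=H_{V/C_1}(\be\mid T)+H_{C_1/C_2}(\be\mid T)+H_{C_2/\{0\}}(\be\mid T).
\end{align}

\begin{lem}[Slope bound]\label{lem:slope}
Let the pair $(\Delta,D)$, with $\Delta\in V$, be independent of $(\be,T)$.
Let $\be'=\be+\Delta$, and let $T'$ be a function of $(T,D)$.
Then, for all subspaces $C_2\subseteq C_1\subseteq V$,
\begin{align*}
0\le H_{C_1/C_2}(\be'\mid T')-H_{C_1/C_2}(\be\mid T)\le H(\be'\mid T')-H(\be\mid T).
\end{align*}
\end{lem}

\begin{proof}
Revealing $(T,\Delta,D)$ cannot increase entropy, so
\begin{align*}
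H(\be'+C_2\mid\be'+C_1,T')
\ge H(\be'+C_2\mid\be'+C_1,T,\Delta,D)
=H(\be+C_2\mid\be+C_1,T).
\end{align*}
For the equality, subtract the known vector $\Delta$ from both cosets and then drop $(\Delta,D)$ by independence.
This proves the lower bound for every nested pair.
Thus all three terms on the right of~\eqref{eq:three} have nonnegative increments, and the middle increment is at most the sum of the three.
\end{proof}

\section{Area Theorems for Stabilizer Codes}\label{sec:area}

\subsection{Related Work}

The only earlier proof of the stabilizer area theorems that we know is the one in~\cite{MGP}.
From it we keep the idea of comparing two noise levels by adding independent noise, together with the routine checks of the endpoint values and of differentiability.

For stabilizer codes, \eqref{eq:three} is the balance between noise, syndrome, logical, and degeneracy entropies on which Ruiz and Kubica base their threshold heuristic~\cite{Ruiz}.
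Vijay, Colmenarez, and Lee study the difference~\eqref{eq:def} for general nested subspaces and compare it with its R\'enyi analogues~\cite{Vijay}.
In additive combinatorics, the fibring lemma splits the entropy growth of an independent sum into a quotient part and a fibre part~\cite{GMT},~\cite[Proposition~4.1]{GGMT}, and Lemma~\ref{lem:slope} is an elementary relative of it.
Our contribution in this section is the observation that the monotonicity of every term in the balance already gives the area theorems.

\subsection{Stabilizer Codes and the Correction-Class Entropy}

Identify the $n$-qubit Pauli operators, modulo phase, with $V=(\bbF_2^2)^n$.
Commutation is recorded by the symplectic form
\begin{align*}
\langle w,w'\rangle\coloneqq\sum_{j=1}^n\bigl(w_{j,x}w'_{j,z}+w_{j,z}w'_{j,x}\bigr),
\end{align*}
which is symmetric and nondegenerate over $\bbF_2$.
We write $C^\perp$ for the dual of a subspace $C$ under this form.
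An $[[n,k]]$ stabilizer code is a subspace $\cS\subseteq\cS^\perp$ of dimension $n-k$, and its logical quotient $\cQ\coloneqq\cS^\perp/\cS$ has dimension $2k$.

The syndrome $S$ of an error $\be$ is a label for the coset $\be+\cS^\perp$.
Fix a vector $\cD(s)$ with syndrome $s$ for every $s$.
The logical correction class is then $M\coloneqq\be+\cD(S)+\cS\in\cQ$.
Given $S$, the class $M$ is a known translate of $\be+\cS$, so the correction-class entropy is
\begin{align}\label{eq:class}
H(M\mid S,T)=H_{\cS^\perp/\cS}(\be\mid T).
\end{align}

\subsection{Pauli Channels}\label{sec:channels}

One experiment describes both channels.
Given $\epsilon\in[0,1]$, put each $j\in[n]$ into a set $E$ independently with probability $\epsilon$, and let $\be$ be uniform on the vectors supported in $E$.
\begin{itemize}
\item On the \emph{quantum erasure channel}, the decoder is told $T=E$. Here $H(\be\mid T)=2n\epsilon$.
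\item On the \emph{depolarizing channel} with parameter $p=3\epsilon/4$, the set $E$ is hidden and $T$ is constant.
Indeed, the coordinates of $\be$ are independent and take each nonzero value with probability $\epsilon/4=p/3$.
Here $H(\be\mid T)=nh_4(p)$, where $h_4(p)\coloneqq h_2(p)+p\log_23$ and $h_2$ denotes binary entropy.
\end{itemize}
The normalized noise entropy $a\coloneqq H(\be\mid T)/(2n)$ equals $\epsilon$ in the first case and $h_4(p)/2$ in the second.
In both cases, $\epsilon\mapsto a$ is an increasing bijection of $[0,1]$, and we define
\begin{align*}
G_{\cQ}(a)\coloneqq H(M\mid S,T),
\qquad
g_{\cQ}(a)\coloneqq\frac1{2n}\,\frac{d}{da}G_{\cQ}(a).
\end{align*}
For the erasure channel, these functions are called $A_{\cQ}$ and $\gamma_{\cQ}$ in~\cite{MGP}.

\subsection{Stabilizer Codes on the Erasure and Depolarizing Channels}

\begin{theorem}[{Stabilizer area theorem~\cite[Theorems~13 and~15]{MGP}}]\label{thm:area}
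On either channel, every $[[n,k]]$ stabilizer code has $G_{\cQ}(0)=0$, $G_{\cQ}(1)=2k$, and
\begin{align}\label{eq:slope}
0\le G_{\cQ}(a')-G_{\cQ}(a)\le2n(a'-a)\qquad\text{for }0\le a\le a'\le1.
\end{align}
The function $g_{\cQ}$ exists on $(0,1)$, and on all of $[0,1]$ for the erasure channel. It satisfies
\begin{align*}
0\le g_{\cQ}(a)\le1,
\qquad
\int_0^1g_{\cQ}(a)\,da=\frac kn.
\end{align*}
\end{theorem}

\begin{proof}
Let $a<a'$ correspond to $\epsilon<\epsilon'$.
Run the experiment of Section~\ref{sec:channels} twice independently, with parameters $\epsilon$ and $(\epsilon'-\epsilon)/(1-\epsilon)$, and call the outcomes $(\be,E)$ and $(\Delta,D)$.
The set $E\cup D$ contains each index independently with probability $\epsilon'$.
Given $(E,D)$, the sum $\be+\Delta$ is uniform on the vectors supported in $E\cup D$.
Hence $(\be+\Delta,E\cup D)$ is the experiment with parameter $\epsilon'$.
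Lemma~\ref{lem:slope}, with $T'=E\cup D$ or with $T'$ constant, and~\eqref{eq:class} now give~\eqref{eq:slope}.

If $a=0$, then $\be=0$ and $G_{\cQ}(0)=0$.
If $a=1$, then $T$ is constant and $\be$ is uniform on $V$, so~\eqref{eq:def} gives $G_{\cQ}(1)=(n+k)-(n-k)=2k$.

It remains to differentiate.
For erasures, averaging over $E$ shows that $G_{\cQ}$ is a polynomial in $a$.
For depolarizing noise with $0<p<3/4$, the probability of each coset is a positive polynomial in $p$, and $h_4'(p)>0$, so $G_{\cQ}$ is smooth in $a$ by~\eqref{eq:def}.
By~\eqref{eq:slope}, we have $0\le g_{\cQ}\le1$, and $G_{\cQ}$ is continuous on $[0,1]$.
The integral of $g_{\cQ}$ is therefore $(G_{\cQ}(1)-G_{\cQ}(0))/(2n)=k/n$.
\end{proof}

\begin{rem}
The proof identifies the slack in the upper bound. Differentiating~\eqref{eq:three} gives
\begin{align*}
1-g_{\cQ}(a)=\frac1{2n}\frac{d}{da}H(S\mid T)+\frac1{2n}\frac{d}{da}H(\be\mid S,M,T),
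\end{align*}
and both terms on the right are nonnegative.
Also, Lemma~\ref{lem:slope} makes no reference to coordinates.
It applies when the qubits have different noise parameters, and when $\be$ or $\Delta$ is correlated across qubits.
\end{rem}

\subsection{Coset Coding and CSS Codes}

We did not need the equivalence between syndrome decoding and classical coset decoding.
It also has a short proof in this notation, which we record in order to recover the companion area theorems of~\cite{MGP}.

\begin{lem}[{\cite[Lemma~12]{MGP}}]\label{lem:coset}
Let $C_2\subseteq C_1$, let $U$ be uniform on $C_1$ and independent of $(\be,T)$, and put $Y=U+\be$.
Then $H(U+C_2\mid Y,T)=H_{C_1/C_2}(\be\mid T)$.
\end{lem}

\begin{proof}
Given $Y$, the cosets $U+C_2$ and $\be+C_2$ determine each other, and $\be+C_1=Y+C_1$ is known.
The left side is thus $H(\be+C_2\mid\be+C_1,T,Y)$.
Given $(\be,T)$, the vector $Y$ is uniform on $\be+C_1$.
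This law depends only on $\be+C_1$, so $Y$ can be dropped from the conditioning.
\end{proof}

With $V=\bbF_2^n$, the experiment of Section~\ref{sec:channels} gives the binary erasure channel when $E$ is revealed, and the binary symmetric channel with crossover probability $p=\epsilon/2$ when $E$ is hidden.
The noise entropy is $na$, with $a=\epsilon$ or $a=h_2(p)$.
By Lemma~\ref{lem:coset} and the proof of Theorem~\ref{thm:area}, the coset (G)EXIT function $\frac1n\frac{d}{da}H(U+C_2\mid Y,T)$ lies in $[0,1]$ and has area $(\dim C_1-\dim C_2)/n$, as in~\cite[Theorems~5 and~10, Lemma~11]{MGP}.

A CSS code has $\cS=C_X^\perp\times C_Z^\perp$ and $\cS^\perp=C_Z\times C_X$, where the duals of the binary codes $C_X$ and $C_Z$ are the usual ones.
If the two components of $\be=(x,z)$ are independent given $T$, then both entropies on the right of~\eqref{eq:def} split, and
\begin{align*}
H(M\mid S,T)=H_{C_Z/C_X^\perp}(x\mid T)+H_{C_X/C_Z^\perp}(z\mid T).
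\end{align*}
This applies to erasures and to independent bit and phase flips.
The CSS (G)EXIT function is then the mean of two binary coset functions, each of area $k/n$, which gives~\cite[Theorems~14 and~25]{MGP}.

\section{Converses from the Area Theorems}\label{sec:converse}

\subsection{An Uncertainty Relation for Coset Entropy}

A folding relation pairs each noise level with a dual one.
The pairing below is due to Cerf, who showed that the error amplitudes of the two outputs of a Pauli cloner are Fourier transforms of each other~\cite{Cerf}.
Renes used uncertainty relations to prove dualities for EXIT functions of classical codes~\cite{Renes}.

Return to $V=(\bbF_2^2)^n$, and give the real functions on $V$ the inner product $(\psi,\phi)\coloneqq\sum_x\psi(x)\phi(x)$.
By the orthogonality of characters, the Fourier transform
\begin{align*}
\cF\psi(y)\coloneqq2^{-n}\sum_{x\in V}(-1)^{\langle x,y\rangle}\psi(x)
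\end{align*}
is a symmetric orthogonal map.
For $C_2=\{0\}$ and $C_1=V$, the next lemma is the entropic uncertainty principle~\cite{Hirschman,Maassen}, which we do not assume.
Its one-bit case adapts the sum-of-squares bound for anticommuting observables used by Wehner and Winter~\cite{Wehner}.

\begin{lem}[Coset uncertainty relation]\label{lem:uncertainty}
Let $\psi\colon V\to\mathbb R$ have norm one, and let $\be$ and $\be^*$ have distributions $\psi^2$ and $(\cF\psi)^2$.
Then, for all subspaces $C_2\subseteq C_1\subseteq V$,
\begin{align}\label{eq:uncertainty}
0\le H_{C_1/C_2}(\be)+H_{C_2^\perp/C_1^\perp}(\be^*)-\dim(C_1/C_2)\le H(\be)+H(\be^*)-2n.
\end{align}
\end{lem}

\begin{proof}
The middle expression is additive along chains of subspaces, and the right side is its value for the pair $\{0\}\subseteq V$.
As in Lemma~\ref{lem:slope}, it is enough to prove the lower bound.
By refining the chain from $C_2$ to $C_1$, we may also assume that $\dim(C_1/C_2)=1$.

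Each coset of $C_1$ now consists of two cosets of $C_2$, and each coset of $C_2^\perp$ consists of two cosets of $C_1^\perp$.
Define the biases
\begin{align*}
u(x)&\coloneqq2\,\Pr(\be\in x+C_2\mid\be\in x+C_1)-1,\\
v(y)&\coloneqq2\,\Pr(\be^*\in y+C_1^\perp\mid\be^*\in y+C_2^\perp)-1,
\end{align*}
with value $0$ when the conditioning event has probability zero.
Put $\psi_1\coloneqq u\psi$ and $\psi_2\coloneqq\cF(v\,\cF\psi)$.
A coset of $C_1$ whose halves have probabilities $\alpha$ and $\beta$, not both zero, contributes $(\alpha-\beta)^2/(\alpha+\beta)$ to each of $\bbE[u(\be)]$ and $\bbE[u(\be)^2]$.
These two means are therefore equal, and the same holds for $v$ and $\be^*$. That is,
\begin{align}\label{eq:bias}
(\psi,\psi_1)=\|\psi_1\|^2=\bbE[u(\be)^2],
\qquad
(\psi,\psi_2)=\|\psi_2\|^2=\bbE[v(\be^*)^2].
\end{align}

Next we show that $\psi_1$ and $\psi_2$ are orthogonal. Expanding the two transforms gives
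\begin{align*}
(\psi_1,\psi_2)=2^{-n}\sum_{x,x'\in V}\cF v(x+x')\,u(x)\,\psi(x)\psi(x').
\end{align*}
Translation by $w\in C_2^\perp$ multiplies $\cF v(z)$ by $(-1)^{\langle z,w\rangle}$.
It preserves $v$ if $w\in C_1^\perp$ and negates $v$ otherwise.
Thus $\cF v(z)\ne0$ only if $z$ is orthogonal to $C_1^\perp$ but not to $C_2^\perp$, that is, only if $z\in C_1\setminus C_2$.
When $x+x'\in C_1\setminus C_2$, we have $u(x')=-u(x)$.
Exchanging $x$ and $x'$ therefore negates the sum, so the sum is zero.
Together with~\eqref{eq:bias}, this gives
\begin{align}\label{eq:square}
0\le\|\psi-\psi_1-\psi_2\|^2=1-\bbE[u(\be)^2]-\bbE[v(\be^*)^2].
\end{align}

Finally, $h_2(\frac{1+t}2)\ge1-t^2$ for $|t|\le1$.
Indeed, the series $1-h_2(\frac{1+t}2)=\sum_{m\ge1}\frac{t^{2m}}{2m(2m-1)\ln2}$ has positive coefficients, and setting $t=1$ shows that they sum to one.
Hence, by~\eqref{eq:square},
\begin{align*}
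H_{C_1/C_2}(\be)+H_{C_2^\perp/C_1^\perp}(\be^*)
&=\bbE\Bigl[h_2\bigl(\tfrac{1+u(\be)}2\bigr)\Bigr]+\bbE\Bigl[h_2\bigl(\tfrac{1+v(\be^*)}2\bigr)\Bigr]\\
&\ge2-\bbE[u(\be)^2]-\bbE[v(\be^*)^2]\ge1.\qedhere
\end{align*}
\end{proof}

\subsection{Erasure and Depolarizing Channels}

For $0\le p\le3/4$, let
\begin{align*}
f(p)\coloneqq\frac34\Bigl(\sqrt{1-p}-\sqrt{p/3}\Bigr)^2=\frac{3-2p-2\sqrt{3p(1-p)}}4.
\end{align*}
The first form shows that $f$ decreases from $3/4$ to $0$ and fixes $1/4$.
The dual of the noise level $a$ is $a^*\coloneqq1-\epsilon$ on the erasure channel and $a^*\coloneqq h_4(f(p))/2$ on the depolarizing channel.

\begin{theorem}[{Folding relations~\cite[Theorems~17 and~22]{MGP}}]\label{thm:folding}
On either channel, every $[[n,k]]$ stabilizer code satisfies
\begin{align*}
G_{\cQ}(a)+G_{\cQ}(a^*)\ge2k\qquad\text{for }0\le a\le1.
\end{align*}
On the erasure channel equality holds, and hence $g_{\cQ}(\epsilon)=g_{\cQ}(1-\epsilon)$.
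\end{theorem}

\begin{proof}
Let $\be$ have independent depolarizing coordinates with parameters $p_j$, and let $\psi$ be the square root of its distribution.
Both $\psi$ and $\cF$ factor over the qubits.
On one qubit, the transform equals $\frac12(\sqrt{1-p_j}-\sqrt{p_j/3})$ at each of the three nonzero points.
Thus $\be^*$ has independent depolarizing coordinates with parameters $f(p_j)$.
Apply Lemma~\ref{lem:uncertainty} with $C_1=\cS^\perp$ and $C_2=\cS$, so that both quotients in~\eqref{eq:uncertainty} equal $\cQ$.

Taking every $p_j=p$ proves the claim for the depolarizing channel.
For the erasure channel, the error given $E=\cE$ has $p_j=3/4$ on $\cE$ and $p_j=0$ elsewhere.
Since $f$ exchanges these values, $\be^*$ is the error for the erasure set $[n]\setminus\cE$.
Then $H(\be)+H(\be^*)=2n$, so~\eqref{eq:uncertainty} forces $H_{\cQ}(\be)+H_{\cQ}(\be^*)=2k$.
Averaging over $\cE$ completes the proof, because $[n]\setminus E$ is an erasure set with parameter $1-\epsilon$.
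\end{proof}

\begin{theorem}[{Rate converses~\cite[Theorems~18 and~23]{MGP}}]\label{thm:converse}
Fix one of the two channels and a noise level.
Suppose that stabilizer codes of lengths tending to infinity and rates tending to $R$ have decoders that recover $M$ from $(S,T)$ with error probability tending to zero.
Then, with $[t]^+\coloneqq\max\{t,0\}$,
\begin{align*}
R\le[1-2\epsilon]^+\quad\text{(erasure)},
\qquad
R\le\left[\frac{h_4(f(p))-h_4(p)}2\right]^+\quad\text{(depolarizing)}.
\end{align*}
In particular, $R=0$ on the depolarizing channel when $1/4\le p\le3/4$.
\end{theorem}

\begin{proof}
Take an $[[n,k]]$ code and a decoder with error probability $P_e$.
Since $M$ has $2^{2k}$ possible values, Fano's inequality gives $G_{\cQ}(a)\le1+2kP_e$.
By Theorem~\ref{thm:folding} and~\eqref{eq:slope},
\begin{align*}
2k\le G_{\cQ}(a)+G_{\cQ}(a^*)\le2G_{\cQ}(a)+2n[a^*-a]^+\le2+4kP_e+2n[a^*-a]^+.
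\end{align*}
Divide by $2n$ and pass to the limit to get $R\le[a^*-a]^+$, which is the stated bound on each channel.
The last claim holds because $f(p)\le p$ for $p\ge1/4$.
\end{proof}

\begin{rem}
Lemma~\ref{lem:uncertainty} takes the place of the coherent-information formula and the complementary-channel calculation in~\cite[Lemmas~20 and~21]{MGP}, and of the quantum data-processing inequality applied after them.
It also replaces the dimension count for erasures, a form of which was used earlier by Delfosse and Z\'emor~\cite{Delfosse}.
\end{rem}

\section{Conclusions}

Both stabilizer area theorems follow from two properties of coset entropy: it is additive along chains of codes, and it does not decrease when independent noise is added.
Monotonicity of the syndrome and stabilizer terms is what limits the growth of the logical term.
The same additivity reduces the folding relations to a single bit, so the erasure and depolarizing converses can be proved with Shannon entropy and the Fourier transform alone.

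\section*{AI Statement}

The proofs and text of this paper were produced by Claude, an AI system.

\end{document}
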